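\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\inn}{in}

\title{Tropical trigonal curves and weak necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Melo and Zheng's paper \emph{Tropical trigonal curves: the general case} asserts that trigonality and divisorial trigonality agree for metric graphs which are not necklaces. We show that this is false as stated, by means of a graph with a single separating vertex. We then give a short, self-contained proof of a corrected statement, in which necklaces are replaced by the larger class of weak necklaces. Every pattern of weak necklace occurs in a counterexample.
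\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gonality of a smooth algebraic curve can be read either from its divisors of positive rank or from its maps to $\mathbb P^1$. On a metric graph these give two different notions. The graph is \emph{divisorially $d$-gonal} if it has a divisor of degree $d$ and rank at least $1$, and \emph{$d$-gonal} if some tropical modification of it has a non-degenerate harmonic morphism of degree $d$ to a tree. The second property implies the first. Chan \cite{Cha} proved the converse for $d=2$, and an example of Luo \cite[Example 5.13]{ABBR} shows that it fails for $d=3$.

Melo and Zheng \cite{MZ1} proved the converse for $d=3$ on $3$-edge connected metric graphs; finite graphs had been considered in \cite{ADMYY}. In \cite[Theorem 1.2]{MZ2} they state it for every metric graph which is not a \emph{necklace} and has at least four vertices in its canonical loopless model. A necklace consists of a cycle together with three or more disjoint graphs, each attached to the cycle at one separating vertex \cite[Definition 6]{MZ2}.

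Our aim is a simple proof of this result. It cannot be proved in its stated generality, because of the following.

\begin{theo}\label{th:counter}
There is a divisorially trigonal metric graph which is not trigonal, and whose canonical model has ten vertices, no loops and exactly one separating vertex. In particular it is not a necklace, and \cite[Theorem 1.2]{MZ2} is false.
\end{theo}

The graph is drawn in Figure \ref{fg:counter}. To correct the statement, call a metric graph a \emph{weak necklace} if its canonical model has three edges such that any two of them form a $2$-edge cut and some two of them share an endpoint. Every necklace is a weak necklace. The main theorem then reads as follows.

\begin{theo}\label{th:main}
Suppose that the metric graph $\Gamma$ is not a weak necklace, and let $(G_-,l_-)$ be its canonical loopless model. Then these conditions are equivalent.
\begin{itemize}
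\item[A.] $\Gamma$ is trigonal, or $G_-$ has two or three vertices.
\item[B.] $\Gamma$ is divisorially trigonal.
\end{itemize}
Moreover, B implies that $\Gamma$ is trigonal whatever the number of vertices.
\end{theo}

This includes all $3$-edge connected graphs and all graphs without separating vertices. The hypothesis is sharp in the following sense. A weak necklace is a cyclic chain of at least three subgraphs, each attached to the chain at one vertex or at two, and at least one of them at one vertex. Every such cyclic pattern occurs in a counterexample (Proposition \ref{prp:counter}). We do not classify the weak necklaces which are trigonal.

The argument in \cite{MZ2} separates the hyperelliptic parts of the graph from the rest, builds a morphism on the former by Chan's theorem and on the latter from maximal admissible divisors, and then studies how the pieces meet. We replace all of this by one induction, which pushes at most three chips into the graph, one vertex at a time. Its only tool is the maximum principle, that is, Dhar's burning argument \cite{Dha} phrased for functions. No result of \cite{Cha,MZ1,MZ2} is needed.

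Several ingredients come from earlier work. Treating bridges separately, and using the indices $(1,1,1)$, $(2,1)$ and $(1,1)$ on edge cuts, follows \cite{Cha,MZ1,MZ2}. Sweeping a graph with a divisor of positive rank is how tree decompositions are built in \cite{BDGS}. Making a map to a tree harmonic by attaching branches of the tree is a known device; see \cite{LM,Luo,MT}. Our rings are the C1-sets of Caporaso and Viviani \cite{CV}.

Section \ref{sc:2} contains the definitions, the implication A $\Rightarrow$ B and the counterexamples. Section \ref{sc:cover} carries out the induction. In Section \ref{sc:tight} we find a divisor from which to start it, and conclude.

\section{Trigonality, divisorial trigonality and weak necklaces}\label{sc:2}

We follow the conventions of \cite[Section 2]{MZ1}. The metric graph $\Gamma$ is compact, connected and of genus at least $2$. Its canonical model is obtained by deleting pendant trees and forgetting vertices of valence $2$. Adding the midpoints of the loops gives $G_-$. An edge cut is a minimal disconnecting set of edges, and a tropical modification is obtained by gluing trees to $\Gamma$.

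\begin{defin}
A \textbf{morphism} $\varphi$ to a metric tree $T$ sends, in suitable models, vertices to vertices, and each edge either to a vertex or linearly onto an edge, with an integer slope called its index. It is \textbf{finite} if it contracts no edge. For a tangent direction $\tau$ at $\varphi(p)$, let $\mu(p,\tau)$ be the sum of the indices of the directions at $p$ which map to $\tau$.

The morphism is \textbf{harmonic} if $\mu(p,\tau)$ is a number $m(p)$ independent of $\tau$. In that case all fibres $\varphi^*(t)=\sum_{\varphi(p)=t}m(p)p$ have the same degree, the \textbf{degree} of $\varphi$. A harmonic morphism is \textbf{non-degenerate} if it contracts no loop and $m(p)\ge1$ at every vertex.
\end{defin}

A rational function $f$ is continuous and piecewise linear with integer slopes, and $\dv f(p)$ is the sum of its outgoing slopes at $p$. Thus $f$ is convex along an edge wherever $\dv f\geq0$. The \emph{rate} of $f$ in a direction is minus its slope, and $f$ \emph{descends} if the rate is positive. The points of an effective divisor $E$, counted with multiplicity, are its \emph{chips}. We put $R(E)=\{f: E+\dv f\ge0\}$, and write $|D|$ for the set of effective divisors equivalent to $D$. The divisor $D$ has rank at least $1$ if every point of $\Gamma$ carries a chip of some member of $|D|$.

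A \emph{region} is a connected open set $U\ne\emptyset,\Gamma$. Its \emph{ends} are the tangent directions at points of $\partial U$ which point into $U$, and $\delta U$ is the divisor with one chip at the base of each end. Moving these chips into $U$ at unit speed gives equivalent divisors. The same holds if $j$ chips travel together along one end at speed $1/j$.

\begin{lem}\label{lm:max}
Let $E$ be effective and let $f\in R(E)$.
\begin{enumerate}
\item For $c\in\mathbb R$, the divisor $E+\dv\max(f,c)$ is effective. At a point where $f=c$, it has at least one chip for each direction in which $f$ descends.
\item If $W$ is a component of $\{f<\max f\}$, then $E\ge\delta W$.
\item \emph{(Maximum principle.)} If $E$ has no chip in a region $U$, then either $f$ is constant on $U$, or $f<\max_{\partial U}f$ throughout $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor in (1) agrees with $E$ where $f<c$ and with $E+\dv f$ where $f>c$. Where $f=c$, it exceeds $E+\dv f$ by the sum of the positive rates of $f$. Taking $c=\max f$ gives (2). For (3), if the maximum over $\overline U$ is attained at a point of $U$, then the slopes there are non-positive with non-negative sum, so they vanish. The set of such points is therefore open and closed in $U$.
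\end{proof}

Suppose that $\Gamma$ has no bridges, and use its canonical model. Two edges form a $2$-edge cut exactly when they lie on the same cycles, and the latter is an equivalence relation. Let $S$ be the class of an edge $e$. Its other members are the bridges of $\Gamma\setminus e$, and each of them separates the endpoints of $e$. So we may write $S=\{e_1,\dots,e_n\}$ in such a way that deleting these edges leaves bridgeless components $B_1,\dots,B_n$, with $e_i$ joining $b_i\in B_i$ to $a_{i+1}\in B_{i+1}$. Indices are taken modulo $n$.

\begin{defin}
We call $S$ a \textbf{ring}, the $B_i$ its \textbf{beads}, and $a_i,b_i$ the \textbf{ports} of $B_i$. A bead is \textbf{thin} if $a_i=b_i$ and \textbf{thick} otherwise. We write $B_i^\circ=B_i\setminus\{a_i,b_i\}$, and $\overline S$ for the union of the closed edges of $S$.
\end{defin}

Without bridges, every region has at least two ends, and if it has exactly two they lie on edges of one ring. Also, $\Gamma$ is a weak necklace if and only if \emph{some ring has at least three beads, one of them thin}. Contracting the bridges of an arbitrary graph does not affect whether it is a weak necklace, since it changes neither the $2$-edge cuts nor the cycles through them.

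The next lemma says that it takes two chips to cross a thick bead.

\begin{lem}\label{lm:thick}
Let $A$ consist of consecutive beads $B_i,\dots,B_j$ and the edges between them, with $B_i$ thick, and put $a=a_i$, $b=b_j$. Let $f\in R(E)$, where $E\geq0$ has no chip in $A\setminus\{a,b\}$. If $f(a)>f(b)$, then $f\le f(a)$ on $A$, and $f$ descends from $a$ along at least two edges of $A$.
\end{lem}

\begin{proof}
Apply the maximum principle to the components of $A\setminus\{a,b\}$. It gives $f\le f(a)$ on $A$, with strict inequality in the interior of any simple path from $a$ to $b$ in $A$. As $B_i$ is thick and bridgeless, two such paths begin with different edges.
\end{proof}

We now return to an arbitrary $\Gamma$ and record what a morphism provides.

\begin{lem}\label{lm:fibres}
Let $\varphi:\Gamma'\to T$ be a non-degenerate harmonic morphism from a tropical modification of $\Gamma$ to a tree, and let $\pi:\Gamma'\to\Gamma$ be the retraction. For $p\in\Gamma$ put $E_p=\pi_*\varphi^*(\varphi(p))$. There are rational functions $f_{pq}$ on $\Gamma$ such that:
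\begin{enumerate}
\item $E_q=E_p+\dv f_{pq}$, and $f_{pq}$ has its maximum $0$ at $p$ and its minimum at $q$;
\item if $f_{pv}$ is not constant near $q$, then $f_{pq}=\max(f_{pv},f_{pv}(q))$;
\item $E_p\ge p$ unless $p$ is interior to a contracted edge. In particular $E_p\geq p$ if $p$ has valence at least $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta:T\to\mathbb R$ vanish at $\varphi(p)$, descend at rate $1$ along the path to $\varphi(q)$, and be locally constant off this path. Let $f_{pq}$ be the restriction of $\theta\circ\varphi$ to $\Gamma$. Harmonicity gives $\dv(\theta\circ\varphi)=\varphi^*(\varphi(q))-\varphi^*(\varphi(p))$, and $\pi_*$ takes the divisor of a function to that of its restriction. This proves (1). In (2), the hypothesis puts $\varphi(q)$ on the path from $\varphi(p)$ to $\varphi(v)$. Part (3) is non-degeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, A $\Rightarrow$ B]
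Given a morphism of degree $3$, the divisors $E_p$ are equivalent and reach every point outside the interiors of the contracted edges. The endpoints of a contracted edge are distinct and lie in one fibre, and moving these two chips into the edge reaches all its points. So $E_p$ has rank at least $1$. If $G_-$ has at most three vertices, the same move applies to an effective divisor of degree $3$ with a chip on each vertex. A single chip moves freely in a pendant tree.
\end{proof}

\subsection{Weak necklaces which are not trigonal}

This subsection is not used in the proof of Theorem \ref{th:main}.

\begin{ex}\label{ex:family}
Take any cyclic sequence of $n\ge3$ labels ``thin'' and ``thick'' with at least one ``thin'', numbered so that label $n-1$ is thin. We build a ring with beads of these types.
\begin{itemize}
\item The bead $B_1$ has three vertices besides its ports. Each is joined to $b_1$ by two edges and to $a_1$ by one.
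\item For $i\ge2$, a thick $B_i$ consists of two parallel edges from $a_i$ to $b_i$. A thin $B_i$ is a triangle $a_ic_ic_i'$ with the edge $c_ic_i'$ doubled.
\end{itemize}
All edges have length $1$, except that $e_n$ has length $L=2(n-2)+k$, where $k$ is the number of thick beads $B_i$ with $2\le i\le n-2$. We write $q$ for the port of $B_{n-1}$. Every other ring of this graph has at most two edges.
\end{ex}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\coordinate (b1) at (0,1); \coordinate (a1) at (0,-1);
\coordinate (q) at (2,1); \coordinate (a3) at (4,1); \coordinate (b3) at (4,-1);
\coordinate (c) at (1.4,2); \coordinate (d) at (2.6,2);
\foreach \x in {-0.6,-1.7,-3.6}{
 \draw (\x,0) to[bend left=6] (b1);
 \draw (\x,0) to[bend right=6] (b1);
 \draw (\x,0)--(a1);
 \fill (\x,0) circle (1.5pt);}
\draw (b1)--node[below]{$e_1$}(q)--node[below]{$e_2$}(a3);
\draw (b3)--node[above]{$e_3$}(a1);
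\draw (a3) to[bend left=20] (b3); \draw (a3) to[bend right=20] (b3);
\draw (c)--(q)--(d);
\draw (c) to[bend left=20] (d); \draw (c) to[bend right=20] (d);
\foreach \p in {a1,b1,q,a3,b3,c,d}{\fill (\p) circle (1.5pt);}
\node[above] at (b1) {$b_1$}; \node[below] at (a1) {$a_1$};
\node[below] at (q) {$q$}; \node[above] at (a3) {$a_3$}; \node[below] at (b3) {$b_3$};
\node[left] at (c) {$c_2$}; \node[right] at (d) {$c_2'$};
\end{tikzpicture}
\caption{The pattern (thick, thin, thick), of genus $9$. The edge $e_3$ has length $2$ and all others have length $1$. The only separating vertex is $q$.}\label{fg:counter}
\end{figure}

The case shown in Figure \ref{fg:counter} of the next proposition is Theorem \ref{th:counter}. The obstruction is that a morphism would have to pass through $q$ with one chip, while the bead at $q$ needs two.

\begin{prop}\label{prp:counter}
The graphs of Example \ref{ex:family} are divisorially trigonal and not trigonal.
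\end{prop}

\begin{proof}
Let $D=a_1+2b_1$. Moving its three chips towards any of the other three vertices of $B_1$, we reach all of $B_1$. Next, move one chip from $a_1$ along $e_n$ at unit speed, while the other two go from $b_1$ to $q$. They travel together at speed $1/2$ on the edges $e_i$, and separately at unit speed through the thick beads. This takes time $L$, so
\[
D\sim 2q+b_n\sim b_{n-2}+a_n+b_n,
\]
where the second equivalence moves two chips away from $q$ along the ring. These moves pass over every $e_i$, and for each $i\geq2$ they produce a divisor containing $a_i+b_i$. From there two chips reach all of $B_i$. Hence $D$ has rank at least $1$.

Suppose now that the graph is trigonal, and use the notation of Lemma \ref{lm:fibres}.

\emph{Step 1: $E_{b_1}=D$.} Since $E_{b_1}\ge b_1$, one of the three components $Y$ of $B_1^\circ$ contains no chip of $E_{b_1}$. Let $u$ be its vertex and $f=f_{b_1u}$. Then $f(a_1)=f(b_1)=0$. Otherwise Lemma \ref{lm:max}(1), at a general level between these values, would give a chip on each of four edge-disjoint paths from $b_1$ to $a_1$. As $E_u\ge u$, the function $f$ is not constant on $Y$, so it is negative there. Lemma \ref{lm:max}(2) gives $E_{b_1}\ge\delta Y=D$.

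\emph{Step 2: one chip passes through $q$.} Put $v=a_n$ if $B_n$ is thick and $v=c_n$ if it is thin, and now let $f=f_{b_1v}\in R(D)$. As in Step 1, $f$ vanishes at $a_1$ and $b_1$, and it is negative outside $B_1$. Orient $e_1,\dots,e_{n-1}$ from $b_1$ towards $a_n$, and $e_n$ from $a_1$ to $b_n$. The initial rates on $e_1$ and $e_n$ are positive, with sum at most $3$. Since $\dv f\ge0$ outside $B_1$, the rate never increases along $e_n$, nor along the sequence $e_1,\dots,e_{n-1}$.

The rate of arrival at $b_n$ along $e_n$ is at most $1$. Otherwise $f(b_n)=-2L$, and the rates on $e_1,\dots,e_{n-1}$ are at most $1$. Lemma \ref{lm:thick} then gives $f(b_i)\ge f(a_i)$ for $2\le i\le n$, so $f(b_n)\ge-(n-1)>-2L$, a contradiction. By Lemma \ref{lm:thick} again, with the ports exchanged,
\begin{equation}\label{eq:ab}
f(a_n)\ge f(b_n).
\end{equation}

The rate of arrival at $a_n$ along $e_{n-1}$ is positive. Indeed, if $B_n$ is thick, then $f$ is minimal at $a_n$, hence constant on $B_n$ by \eqref{eq:ab} and convexity, while $\dv f(a_n)\ge1$. If $B_n$ is thin, then $f$ descends along both ends of $B_n^\circ$, and $e_n$ contributes at most $1$ to $\dv f(a_n)\geq0$.

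So $f$ descends all along $e_1,\dots,e_{n-1}$. Suppose that it arrives at $q$ with rate $2$. Then it has rate $2$ on $e_1,\dots,e_{n-2}$, rate $1$ on the edges of the thick beads between them, and rate at most $1$ on $e_n$. This gives $f(a_n)<f(q)=-L\le f(b_n)$, against \eqref{eq:ab}. Thus $f$ arrives at $q$ with rate $1$.

\emph{Step 3.} By Lemma \ref{lm:fibres}(2), $f_{b_1q}=\max(f,f(q))$, which is constant on $B_{n-1}$ by the maximum principle. So $E_q$ has exactly one chip on $B_{n-1}$, and it lies at $q$. For $c=c_{n-1}$, the function $f_{qc}$ is maximal at $q$ and not constant on $B_{n-1}^\circ$. Parts (3) and (2) of Lemma \ref{lm:max} give $E_q\ge\delta B_{n-1}^\circ=2q$, a contradiction.
\end{proof}

\begin{rk}
In Figure \ref{fg:counter}, the decompositions $D\sim 2q+b_3$ and $D\sim(a_3+b_3)+b_1$ define two $D$-hyperelliptic halves in the sense of \cite[Definition 8]{MZ2}. They are $B_2\cup \overline e_1\cup \overline e_2$ and $B_3\cup \overline e_1\cup \overline e_2\cup \overline e_3$. These overlap although the graph is not a necklace, so \cite[Lemma 3.5]{MZ2} fails here.
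\end{rk}

\section{Covered open sets}\label{sc:cover}

We first weaken harmonicity to an inequality, which is easier to preserve under gluing.

\begin{defin}
Let $\psi$ be a finite morphism from a closed subgraph of $\Gamma$ to a metric tree with a root $o$. Put $\inn(p)=\mu(p,\tau)$, where $\tau$ points towards $o$, and $\inn(p)=0$ if $\psi(p)=o$. An effective divisor $E$ \textbf{supplies} $\psi$ if
\begin{equation}\label{eq:supply}
\mu(p,\tau)\le\inn(p)+E(p)\qquad\text{for all $p$ and $\tau$.}
\end{equation}
\end{defin}

\begin{lem}\label{lm:complete}
If $E$ supplies $\psi:\Gamma\to T$, then $\psi$ extends to a finite harmonic morphism of degree $\deg E$ on a tropical modification of $\Gamma$.
\end{lem}

\begin{proof}
Choose models for $\psi$ in which $o$ and the chips of $E$ are vertices, and put $m(p)=\inn(p)+E(p)$. For each vertex $p$ and each direction $\tau$ at $\psi(p)$, attach at $p$ exactly $m(p)-\mu(p,\tau)$ copies of the branch of $T$ in the direction $\tau$. Map each copy identically to that branch. The result is finite and harmonic. A vertex $p$ of $\Gamma$ over $o$ has $m(p)=E(p)$, and any other vertex $p$ receives $E(p)$ branches containing $o$. So the fibre over $o$ has degree $\deg E$.
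\end{proof}

\begin{lem}\label{lm:bridge}
Let $e=uv$ be a bridge of $\Gamma$, possibly in a pendant tree. If a tropical modification of $\Gamma/e$ has a finite harmonic morphism $\varphi$ of degree $d$ to a tree $T$, then some tropical modification of $\Gamma$ has one too.
\end{lem}

\begin{proof}
Let $w$ be the image of $e$ in $\Gamma/e$ and let $t=\varphi(w)$. Reinsert $e$ in the modification. Join two copies of $T$ at their points $t$ by an edge of length $m(w)l(e)$. Map $e$ to this edge with index $m(w)$, and map the two sides of $e$ to the two copies by $\varphi$. Take the image of $u$ as the root. The divisor $\varphi^*(t)$, with its chips at $w$ placed at $u$, supplies this morphism. Apply Lemma \ref{lm:complete}.
\end{proof}

From here until the final proof, \emph{$\Gamma$ has no bridges and is not a weak necklace}. Vertices are those of the canonical model, so they have valence at least $3$. If a region contains a vertex, then following each end up to the first vertex gives disjoint open segments, its \emph{legs}. The rest of the region is a connected subgraph.

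\begin{defin}
An effective divisor $E$ \textbf{covers} an open set $U\subsetneq\Gamma$ if it has no chip in $U$ and, for each $v\in U$, there is a rational function $f$ vanishing outside $U$ with $E+\dv f\ge v$. We say that $f$ \textbf{reaches} $v$.
\end{defin}

Such an $f$ is non-positive by the maximum principle, so we may replace it by $0$ outside the component containing $v$. Hence $E$ covers $U$ if and only if it covers every component. If $E$ covers a region $U$, then $E\ge\delta U$ by Lemma \ref{lm:max}. An open segment $U$ of an edge is covered by $\delta U$.

\begin{prop}\label{prp:sweep}
Let $E$ have degree at most $3$ and cover $U$. Suppose that no component of $U$ contains all the vertices of $\Gamma$. Then $E$ supplies a finite morphism from $\overline U$ to a rooted tree which sends $\partial U$ to the root.
\end{prop}

\begin{proof}
We use induction on the number of vertices in $U$. Morphisms for the components combine by gluing their trees at the roots, so we may assume that $U$ is a region. If it has no vertex, it is a segment, and we fold it at its midpoint with index $1$.

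Otherwise $U$ has two or three legs. Let $A$ be the rest of $U$. Call $f\in R(E)$ \emph{admissible} if it vanishes outside $U$ and is not zero. Such an $f$ is negative on $U$ and convex on each leg. Its initial rates on the legs are positive, and their sum is at most the number of chips of $E$ on $\partial U$.

It suffices to find an admissible $f_0$ with the following property, where $-h=\min f_0$, $Z=\{f_0=-h\}$ and $U'$ is the interior of $Z$:
\begin{equation}\label{eq:step}
A\subset Z,\quad\text{some vertex of $A$ is not in $U'$,}\quad E'=E+\dv f_0\text{ covers }U'.
\end{equation}
Indeed, by induction $E'$ then supplies a morphism $\overline{U'}\to T'$. Attach the root of $T'$ to the point $h$ of $[0,h]$, take $0$ as the new root, and extend the morphism to $\overline U$ by $-f_0$. It is finite, because by convexity $f_0$ descends along each leg until it meets $Z$. Inequality \eqref{eq:supply} holds on $\partial U$ since $f_0\in R(E)$, and on $U\setminus Z$ by convexity. It holds on $Z$ since $\inn(p)=E'(p)$ for $p\in\partial Z$.

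\emph{Case 1: $E|_{\partial U}=\delta U$.} Let $h$ be the length of the shortest leg. Let $f_0$ descend at rate $1$ for a length $h$ along each leg, and equal $-h$ on the rest of $U$. For $0\le r\le h$, let $U_r$ be the set of points at distance more than $r$ from $\Gamma\setminus U$. It is a region for $r<h$, and $U_h=U'$.

Let $f$ reach $v\in U'$, and take the largest $r\le h$ such that $f=f_0$ outside $U_r$. If $r<h$, the maximum principle shows that $f$ descends along every end of $U_r$. By convexity it does so at rate $1$, contradicting the choice of $r$. So $f-f_0$ vanishes outside $U'$ and reaches $v$ from $E'$. This proves \eqref{eq:step}.

\emph{Case 2: there are two legs and three chips on $\partial U$.} Let the legs be $(x,a)$ and $(y,b)$, with $a,b\in A$ and with lengths $\alpha\le\beta$. As $A$ misses a vertex, it is one side of a $2$-edge cut. So it consists of consecutive beads of a ring, but not all of them. If $a\ne b$, all these beads are thick: either $A$ is a single bead, or the ring has at least three beads and $\Gamma$ is not a weak necklace.

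Let $f$ be admissible. If $f(b)>f(a)$, Lemma \ref{lm:thick} forces rate $2$ along all of $(y,b)$. The rate on $(x,a)$ is then at most $1$, so $f(b)=-2\beta<-\alpha\le f(a)$, which is absurd. Hence $f(a)\ge f(b)$, and the admissible function
\[
\bar f=\max(f,f(a))
\]
is constant on $A$.

\emph{We claim that $\bar f$ is the same for all admissible $f$ which are not constant on $A$.} Put $h=-f(a)$, and let $s,t\ge0$ be the rates at which $\bar f$ arrives at $a$ and $b$ along the two legs. Within $A$, the function $f$ descends from the level $-h$ in at least two directions. This follows from Lemma \ref{lm:thick} if $f(a)>f(b)$, and otherwise from the fact that a component of $\{f<-h\}$ inside $A$ has at least two ends. So $s+t\ge2$ by Lemma \ref{lm:max}(1). There are two possibilities.
\begin{itemize}
\item If $t=0$, then $s=2$. So $h=2\alpha$, the rate on $(y,b)$ is at most $1$, and $h\le\beta$.
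\item If $t\ge1$, the rate on $(y,b)$ is $1$ throughout, since an initial rate $2$ would give both $h>\beta$ and $h\le\alpha$. So $s\ge1$ and $h=\beta\le2\alpha$.
\end{itemize}
In both cases $h=\min(2\alpha,\beta)$, and the rates of $\bar f$ lie in $\{2,1\}$ on $(x,a)$ and in $\{1,0\}$ on $(y,b)$. By convexity this determines $\bar f$, which proves the claim.

Since $a$ has valence at least $3$, the graph $A$ has an edge. A function reaching an interior point of that edge is not constant on $A$, so we may define $f_0$ to be the common value of $\bar f$. Then $a\notin U'$ and $Z=A\cup[y',b]$, where $y'$ lies at distance $h$ from $y$ along its leg.

Let $f$ reach $v\in U'$. If $f$ is not constant on $A$, then $f-f_0=\min(f+h,0)$ vanishes outside $U'$ and reaches $v$ from $E'$. If $f$ is constant on $A$, then $v\in(y',b]$, so $h=2\alpha<\beta$. In this case $a=b$. For otherwise $\dv f(b)\ge0$ makes $f$ non-increasing on $(y,b)$, so it descends all the way from $y$ to $v$, and $f(b)<-2\alpha\le f(a)$. Thus $v$ lies in the open segment $(y',b)$, which is covered by $E'\ge y'+b$. This proves \eqref{eq:step}.
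\end{proof}

\section{Tight and loose divisors}\label{sc:tight}

To start the induction we need a divisor which covers the complement of its own support. We allow it to be inequivalent to the given divisor of positive rank.

\begin{defin}
An effective divisor of degree $3$ is \textbf{loose} if it has the form $\delta W+z$, where $W$ is a region with two ends and $z\in W$. Otherwise it is \textbf{tight}.
\end{defin}

If $E$ is tight, every $f\in R(E)$ is maximal at all the chips of $E$. Indeed, a chip $z$ in a component $W$ of $\{f<\max f\}$ would give $E=\delta W+z$ by Lemma \ref{lm:max}(2). So a tight divisor of rank at least $1$ covers the complement of its support.

\begin{prop}\label{prp:start}
If $\Gamma$ is divisorially trigonal, there is an effective divisor $F$ of degree $3$ which covers $\Gamma\setminus\Supp F$, and such that no component of this set contains all the vertices.
\end{prop}

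\begin{proof}
Let $D$ have degree $3$ and rank at least $1$. A tight member of $|D|$ with a chip on a vertex will serve as $F$. So we may assume that
\begin{equation}\label{eq:loose}
\text{every member of $|D|$ with a chip on a vertex is loose.}
\end{equation}

\emph{Step 1: some $E\in|D|$ is supported on $\overline S$ for a ring $S$.} By \eqref{eq:loose} and the rank condition, $|D|$ has loose members. Choose one, $E=\delta W+z$, for which $W$ has as few vertices as possible. Let $S$ be the ring containing the ends of $W$, and suppose that $z\notin\overline S$.

Then $W$ contains a vertex. Move the chips of $\delta W$ along the legs at unit speed until one reaches a vertex, and call their new positions $x,y$. Let $N$ be the union of $\Gamma\setminus W$ and the two open segments traversed. It is open and has only two ends, so it is a region. It contains none of $x,y,z$, and $\delta N=x+y$.

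By \eqref{eq:loose}, $x+y+z$ is loose, with some region $W'$. If $z\in W'$, then $W'$ and $N$ are different components of $\Gamma\setminus\{x,y\}$, so $W'\subset W\setminus\{x,y\}$ has fewer vertices than $W$. Hence we may assume that $x\in W'$ and $\delta W'=y+z$. Now $W'$ contains $N$, so its end at $y$ lies on an edge of $S$. Then so does its end at $z$, a contradiction.

\emph{Step 2: for each bead $B_i$ of $S$, the divisor $a_i+b_i$ covers $B_i^\circ$.} Let $a,b$ be the ports of a thick bead, in either order. Let $P$ be a simple path from $a$ to $b$ around the rest of the ring, so that $P\supset\overline S$. The component of $\Gamma\setminus\{a\}$ containing $P\setminus\{a\}$ has at least three ends, one on $P$ and two in the bead. Hence $2a+y$ is tight for every $y\in P$, and by \eqref{eq:loose} it is not in $|D|$. Nor does $|D|$ contain the tight divisor $3a_i$ for a thin $B_i$. In particular,
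\begin{equation}\label{eq:ports}
E'|_{B_i}\le a_i+b_i\quad\text{for all $i$ and all $E'\in|D|$ supported on $\overline S$.}
\end{equation}

Let $f\in R(E)$. If $f(a)>f(b)$, then $f$ descends from the level $f(a)$ twice at $a$ inside the bead, by Lemma \ref{lm:thick}, and once along $P$, at some point $y$. Lemma \ref{lm:max}(1) would give $2a+y\in|D|$. Therefore $f(a_i)=f(b_i)$ for all $i$, and $f\le f(a_i)$ on $B_i$. So the function $\hat f$ which equals $f$ on $\overline S$ and is constant on each bead also lies in $R(E)$.

Given $v\in B_i^\circ$, choose $f$ with $E+\dv f\ge v$, and put $E_i=E+\dv\hat f$. Let $f_i$ equal $f-\hat f$ on $B_i$ and vanish elsewhere. Then $E_i|_{B_i}+\dv f_i\ge v$, and \eqref{eq:ports} proves the assertion. Moreover $f_i$ is not constant, so $E_i|_{B_i}$ has at least two chips by Lemma \ref{lm:max}(2). As $B_i^\circ\neq\emptyset$, we obtain for each $i$ an effective divisor $E_i\ge a_i+b_i$ which differs from $E$ by the divisor of a function constant on every bead.

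\emph{Step 3: the choice of $F$.} Let $l_i$ be the length of $e_i$. For $r>0$, let $N_i(r)$ be the union of $B_i$ and the adjacent open segments of length $r$ in $e_{i-1}$ and $e_i$. Put $N_i(0)=B_i^\circ$. By Step 2, $N_i(r)$ is covered by two chips at its extremities, since these can first be moved to the ports.

If $n=1$, take $F=2a_1+b_1$. It covers $B_1^\circ$ and the open edge $e_1$.

If $n=2$, say $l_1\le l_2$, let $z\in\overline e_2$ lie at distance $l_1$ from $b_2$ along $e_2$, and take $F=a_1+b_1+z$. It covers $B_1^\circ$, $N_2(l_1)$ and the possibly empty segment $(z,a_1)$.

If $n\ge3$, all beads are thick, because $\Gamma$ is not a weak necklace. So the closed edges $\overline e_j$ are disjoint, and $E$ and all the $E_i$ have the same number of chips on $\overline e_j$. This number is positive, as $E_j\ge b_j$. Hence $n=3$, with one chip on each closed edge. A function with divisor $E_2-E_1$ is constant on the beads, has slope $\pm1$ along all of $e_1$, and has slopes in $\{0,\pm1\}$ on $e_2$ and $e_3$. Going around the ring gives $l_1\le l_2+l_3$, and the other two triangle inequalities follow by symmetry. So there are $r_i\ge0$ with $r_i+r_{i+1}=l_i$. Let $p_i\in\overline e_i$ lie at distance $r_i$ from $b_i$ along $e_i$, and take $F=p_1+p_2+p_3$. It covers the three sets $N_i(r_i)$.

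In each case the listed sets partition $\Gamma\setminus\Supp F$, and none contains all the vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, B $\Rightarrow$ A]
Let $\Gamma$ be divisorially trigonal and not a weak necklace. Contract all its bridges, including those in pendant trees. The contraction takes principal divisors to principal divisors and effective divisors to effective divisors. So the new graph is divisorially trigonal, and it is not a weak necklace. By Propositions \ref{prp:start} and \ref{prp:sweep}, it has a finite morphism to a tree supplied by a divisor of degree $3$. Lemma \ref{lm:complete} makes this a finite harmonic morphism of degree $3$ on a tropical modification, and Lemma \ref{lm:bridge} restores the bridges one at a time. A finite harmonic morphism is non-degenerate, so $\Gamma$ is trigonal.
\end{proof}

\end{document}
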